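\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{thm}[define]{Theorem}
\newtheorem{conj}[define]{Conjecture}

\begin{document}

\title{Minor-matching hypertree width without a bound on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Yolov's Intersecting Minor-Matching Theorem states that the maximal
  independent sets of an $n$-vertex hypergraph $H$ of rank $r$ meet a set $S$
  in at most $n^{O(r^2 2^r\mu)}$ ways, where $\mu$ is the size of a largest
  matching minor whose edges all intersect $S$.
  We remove the rank from this theorem: for every hypergraph the number is at
  most $\|H\|^{6\mu\log^2\|H\|}$, where $\|H\|$ is the size of $H$.
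  This proves a quasi-polynomial form of two conjectures of Yolov, and the
  exponent is optimal up to the factor $6\log^2\|H\|$.
  As a consequence, Maximum Weighted Independent Set and $q$-Colouring can be
  solved in quasi-polynomial time on hypergraphs of arbitrary rank, given a
  tree decomposition of polylogarithmic minor-matching width.
  For rank $r\ge3$ we also prove the bound $n^{4(2^r-r-2)\mu}$, which lowers
  the original exponent by a factor of order $r^2$.
\end{abstract}

\section{Introduction}

By a line of work that starts with Farber~\cite{Far89} and continues
in~\cite{BY89,FHT93,Ale07}, an $n$-vertex graph whose induced matchings have
at most $k$ edges has at most $n^{2k}$ maximal independent sets.
Yolov~\cite{Yol18} built a width parameter on this phenomenon.
For many problems, dynamic programming over a tree decomposition of a
hypergraph $H$ only needs the intersections of the maximal independent sets
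with each bag $S$. We write $tr_S(i(H))$ for the family of these
intersections. Yolov showed that its size is controlled by $\mu_H(S)$, the
size of a largest matching minor of $H$ whose edges all meet $S$.
With the constants given by its proof, his
\emph{Intersecting Minor-Matching Theorem} reads
\begin{equation}\label{eq:old}
  |tr_S(i(H))| \le n^{2^{r-2}(2r^2-3r)\mu_H(S)+r},
\end{equation}
where $r$ is the rank of $H$. A bound for $S=V(H)$, whose exponent is also
exponential in $r$, appeared earlier in~\cite{Yol16}.
The \emph{minor-matching hypertree width} of $H$ is the least $k$ for which
some tree decomposition has $\mu_H(S)\le k$ on every bag $S$.

For graphs, where the parameter is now called \emph{induced matching
treewidth}, the theory has advanced considerably. The width can be
approximated within a constant factor in time $n^{O(k)}$
\cite{DFGKM24,LMMORS26}, and the range of tractable problems has been widened
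in~\cite{LMMORS26,BFK26}. For hypergraphs we know of no improvement
on~\eqref{eq:old}. We consider three questions about it.

The first is \emph{whether the rank has to be bounded at all}.
Already for edges of size $\log n$, the bound~\eqref{eq:old} is weaker than
the trivial bound $2^n$. Yolov conjectured that bounding $\mu_H(S)$ alone gives
a polynomial bound, both for $S=V(H)$ and for general $S$
\cite[\S~5]{Yol18}. Our main result is that every hypergraph satisfies
\[
  |tr_S(i(H))| \le \|H\|^{6\mu_H(S)\log^2\|H\|}.
\]
Thus the conjectures hold with a quasi-polynomial in place of the polynomial,
and with an exponent that is linear in $\mu_H(S)$.
We do not settle their polynomial form.

The second question is \emph{how small the exponent can be made for fixed
rank}. We replace the exponent in~\eqref{eq:old} by $4(2^r-r-2)\mu_H(S)$,
which is smaller for every $r\ge3$.

The third is \emph{what can be computed}. Both proofs produce a list of the
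stated size that contains $tr_S(i(H))$. Given a decomposition of
polylogarithmic width, this yields quasi-polynomial algorithms for
\textbf{Maximum Weighted Independent Set} and \textbf{$q$-Colouring}, whatever
the rank.

The proof of the main result avoids the quasimatchings of~\cite{Yol18}.
It counts the matching minors that remain available after an independent set
is contracted. If $u,v$ are two vertices of an edge $h$, one of them in $S$,
then contracting either $h\setminus\{u\}$ or $h\setminus\{v\}$ halves this
count. We show that a hypergraph with many traces allows this step to be
repeated more often than the count permits.
Two of the ingredients come from Vapnik--Chervonenkis theory and learning
theory. The halving inequality is modelled on Pajor's proof of the
Sauer--Shelah lemma~\cite{Paj85}, and a similar halving argument is used for
partial concept classes by Alon, Hanneke, Holzman and Moran~\cite{AHHM22}.
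Our notion of depth, and the way a trace is recovered from it, adapt
Littlestone's dimension and his standard optimal algorithm~\cite{Lit88}.
For graphs, Nikabadi and Rz\k{a}\.zewski~\cite{NR26} use the number of induced
packings meeting a bag as a measure of progress in a branching algorithm.

Definitions, precise statements and algorithmic consequences are collected in
\S~\ref{sec:prelim}. The rank-free bound is proved in \S~\ref{sec:main} and
the bound for fixed rank in \S~\ref{sec:rank}. These two sections share only
Definition~\ref{def:swap} and Lemma~\ref{lem:matching}.
We end with open problems in \S~\ref{sec:open}.

\section{Minor-matching width and preliminaries}
\label{sec:prelim}

\subsection{Notation}
A hypergraph $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of
non-empty subsets of $V(H)$, its edges. We put
\[
  n=|V(H)| \qquad\text{and}\qquad \|H\| = 1+n+\sum_{h\in E(H)}|h|.
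\]
The \emph{rank} of $H$ is the largest size of an edge.
A set of vertices is \emph{dependent} if it contains an edge and
\emph{independent} otherwise. The family of maximal independent sets is $i(H)$.
Their complements are the minimal transversals, which form the \emph{blocker}
$b(H)$. For a family $\mathcal F$ and a set $S$ let
$tr_S(\mathcal F)=\{F\cap S:F\in\mathcal F\}$.
Taking complements in $S$ shows that $|tr_S(b(H))|=|tr_S(i(H))|$.

We abbreviate $A\cup\{v\}$ to $A+v$ and $A\setminus\{v\}$ to $A-v$.
Logarithms are to base $2$.

\subsection{Minors and tree decompositions}
The following notions are those of~\cite{Yol18}.

\begin{define}[Clutter and minor]
  A \emph{clutter} is a hypergraph in which no edge contains another.
  Keeping only the minimal edges of a hypergraph $H$ gives the clutter $cl(H)$.
  Let $H$ be a clutter and let $D,C\subseteq V(H)$ be disjoint.
  The \emph{minor} obtained by \emph{deleting} $D$ and \emph{contracting} $C$
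  has vertex set $V(H)\setminus(D\cup C)$, and its edges are the minimal
  members of $\{h\setminus C: h\in E(H),\ h\cap D=\emptyset\}$.
\end{define}

\begin{define}[Intersecting minor-matching number]
  For $S\subseteq V(H)$, let $\mu_H(S)$ be the largest $k$ such that the edge
  set of some minor of $cl(H)$ consists of $k$ disjoint two-element sets, each
  of which meets $S$.
\end{define}

\begin{define}[Tree decomposition and width]
  A \emph{tree decomposition} of $H$ is a tree $T$ together with a \emph{bag}
  $B_t\subseteq V(H)$ for each node $t$, such that every edge of $H$ lies in a
  bag and the nodes whose bags contain any given vertex form a non-empty
  subtree. Its \emph{$\mu$-width} is $\max_t\mu_H(B_t)$.
  The \emph{minor-matching hypertree width} $\mu\text{-}tw(H)$ is the least
  $\mu$-width of a tree decomposition of $H$.
\end{define}

\subsection{Bounds on the trace of the blocker}

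\begin{thm}[\textbf{Rank-Free Intersecting Minor-Matching Theorem}]
  \label{thm:main}
  For every hypergraph $H$ and every $S\subseteq V(H)$,
  \[
    |tr_S(b(H))| \le \|H\|^{6\mu_H(S)\log^2\|H\|}.
  \]
  Moreover, a family of subsets of $S$ that contains $tr_S(i(H))$ and obeys
  the same bound can be computed in time
  $\|H\|^{O(1+\mu_H(S)\log^2\|H\|)}$.
\end{thm}

\begin{thm}
  \label{thm:rank}
  Let $r\ge3$. For every $n$-vertex hypergraph $H$ of rank at most $r$ and
  every $S\subseteq V(H)$,
  \[
    |tr_S(b(H))| \le n^{4(2^r-r-2)\mu_H(S)}.
  \]
  Moreover, given an integer $k\ge\mu_H(S)$, a family of at most
  $n^{4(2^r-r-2)k}$ subsets of $S$ that contains $tr_S(i(H))$ can be computed
  in time $n^{O(2^rk)}\|H\|^{O(1)}$.
\end{thm}

Both algorithms return a superset of the trace. The algorithmic claim
in~\cite{Yol18} should be read in the same way, as it is in~\cite{LMMORS26},
since the trace itself is hard to compute.

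\begin{lemma}
  It is NP-hard to decide whether $\emptyset\in tr_S(i(G))$, even for graphs
  $G$ with $\mu_G(S)\le1$.
\end{lemma}
\begin{proof}
  Given a CNF formula, take a vertex for each literal and each clause.
  Join each literal to its negation and to the clauses that contain it, and
  make the set $S$ of clauses a clique.
  A matching minor of a graph is an induced matching, so $\mu_G(S)\le1$.
  The maximal independent sets that avoid $S$ are the sets that contain
  exactly one literal of each variable and a neighbour of each clause.
  These are the satisfying assignments.
\end{proof}

\subsection{Solving problems over a decomposition}

\begin{thm}
  Suppose a hypergraph $H$ is given together with a tree decomposition of
  $\mu$-width at most $k$. Up to a factor polynomial in the length of the
  input,
  \begin{enumerate}
  \item an independent set of maximum weight can be found in time
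    $\|H\|^{O(1+k\log^2\|H\|)}$, and
  \item whether $H$ has a $q$-colouring with no monochromatic edge can be
    decided in time $\|H\|^{O(q(1+k\log^2\|H\|))}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Apply Theorem~\ref{thm:main} to each bag $B_t$, and let $\mathcal L_t$
  consist of the independent members of the resulting family.
  Call a choice of sets $A_t\in\mathcal L_t$ \emph{consistent} if
  $A_t\cap B_u=A_u\cap B_t$ for all adjacent nodes $t,u$.
  For a consistent choice, the set $I=\bigcup_tA_t$ satisfies $I\cap B_t=A_t$
  for all $t$, because the bags containing a vertex form a subtree.
  As every edge lies in a bag, $I$ is independent.
  Every maximal independent set arises in this way.

  For the first part we may assume that the weight function $w$ is
  non-negative: raise negative weights to zero, and remove those vertices from
  the solution at the end. Some optimal set is then maximal, so it suffices to
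  optimise over consistent choices. Root the tree and compute, for
  $A\in\mathcal L_t$,
  \[
    g_t(A)=w(A)+\sum_{u\text{ child of }t}
    \max\{g_u(A')-w(A'\cap B_t): A'\in\mathcal L_u,\ A'\cap B_t=A\cap B_u\},
  \]
  where $\max\emptyset=-\infty$. The optimum is the largest value at the root,
  and an optimal set is found by backtracking.

  For the second part, $H$ is $q$-colourable exactly when $V(H)$ is covered by
  $q$ maximal independent sets. Use as states at $t$ the $q$-tuples from
  $\mathcal L_t$ that cover $B_t$, and test from the leaves upwards for a
  choice that is consistent in each coordinate.
\end{proof}

\subsection{Comparison with other bounds}
\label{sec:compare}
Let $H$ consist of $k$ disjoint edges of size $s\ge2$, and let $S=V(H)$.
Then $\mu_H(S)=k$, $\|H\|=2ks+1$ and $|b(H)|=s^k$.
Letting $s$ grow, we see that the exponent in Theorem~\ref{thm:main} cannot be
replaced by any function of $\mu_H(S)$ smaller than $\mu_H(S)$ itself.
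The conjectures in~\cite{Yol18} are written in terms of the number of edges.
The same example shows that the number of vertices has to be counted as well,
so we read them in terms of $\|H\|$.

It is observed in~\cite{Yol18} that $|tr_S(b(H))|\ge2^{\mu_H(S)}$.
Together with Theorem~\ref{thm:main} this gives
\[
  \mu_H(S)\le\log|tr_S(b(H))|\le6\mu_H(S)\log^3\|H\|.
\]
Hence, on any class of pairs $(H,S)$, the trace has quasi-polynomial size if
and only if $\mu_H(S)$ is polylogarithmic in $\|H\|$.

A hypergraph of rank $r$ has $\|H\|=n^{O(r)}$, so Theorem~\ref{thm:main} gives
the bound $n^{O(\mu_H(S)r^3\log^2n)}$. For large $n$ this is stronger than both
\eqref{eq:old} and Theorem~\ref{thm:rank} once $r\ge3\log\log n$.
For constant rank Theorem~\ref{thm:rank} is the stronger one. For $r=3,4,5$ it
lowers the coefficient of $\mu_H(S)$ in~\eqref{eq:old} from $18,80,280$ to
$12,40,100$.

\section{Proof of the Rank-Free Intersecting Minor-Matching Theorem}
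\label{sec:main}

Replacing $H$ by $cl(H)$ changes neither $i(H)$ nor $\mu_H(S)$, and increases
neither the size nor the rank. In this section and the next we therefore fix a
clutter $H$ and a set $S\subseteq V(H)$, and write $\mu=\mu_H(S)$.
We work with two ways of covering an edge by two proper or improper subsets.

\begin{define}[Split and swap]
  \label{def:swap}
  A \emph{split} is a pair $(h,z)$ with $h\in E(H)$ and $z\in h\cap S$.
  Its \emph{sides} are $\{z\}$ and $h-z$.
  A \emph{swap} is a pair $(h,P)$, where $h\in E(H)$ and $P=\{u,v\}$ is a
  two-element subset of $h$ that meets $S$.
  Its \emph{sides} are $h-u$ and $h-v$.

  Let $R\subseteq V(H)$. A split or swap is \emph{open at $R$} if $R\cup A$ is
  independent for both of its sides $A$.
  A set $\mathcal Q$ of swaps is \emph{open at $R$} if
  $R\cup\bigcup_{s\in\mathcal Q}A_s$ is independent for every choice of a side
  $A_s$ of each $s\in\mathcal Q$.
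\end{define}

In either case the union of the two sides is $h$.
Splits tell traces apart, whereas swaps produce matching minors.
Indeed, open sets of swaps are the expanded minor matchings of~\cite{Yol16},
and the next lemma is essentially proved there.

\begin{lemma}
  \label{lem:matching}
  A set of swaps that is open at $\emptyset$ has at most $\mu$ members.
\end{lemma}
\begin{proof}
  Let the swaps be $(h_1,P_1),\ldots,(h_k,P_k)$.
  Suppose that $u\in P_i\cap h_j$ with $i\ne j$. Some side of the $j$-th swap
  contains $u$, and its union with the side $h_i-u$ contains $h_i$, which is
  impossible. So $P_i\cap h_j=\emptyset$ for $i\ne j$, and in particular the
  pairs $P_i$ are disjoint.

  Let $U=\bigcup_ih_i$. For any choice of $y_i\in P_i$, the set
  $U\setminus\{y_1,\ldots,y_k\}=\bigcup_i(h_i-y_i)$ is independent.
  Hence every edge inside $U$ contains some $P_i$.
  Delete $V(H)\setminus U$ and contract $C=U\setminus\bigcup_iP_i$.
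  Since $h_i\setminus C=P_i$, the edges of this minor are exactly
  $P_1,\ldots,P_k$.
\end{proof}

Let $M$ be the number of swaps, and let $\Phi(R)$ be the number of sets of
swaps that are open at $R$. The empty set is open at every independent $R$, so
$\Phi(R)\ge1$ for such $R$. Lemma~\ref{lem:matching} gives
\begin{equation}\label{eq:phi}
  \Phi(\emptyset)\le\sum_{j\le\mu}\binom Mj\le(M+1)^\mu.
\end{equation}

\begin{lemma}
  \label{lem:halving}
  If $A$ and $B$ are the sides of a swap, then for every $R\subseteq V(H)$,
  \[
    \Phi(R\cup A)+\Phi(R\cup B)\le\Phi(R).
  \]
\end{lemma}
\begin{proof}
  Call the swap $s$. Let $\mathcal A$ and $\mathcal B$ be the families of sets
  of swaps open at $R\cup A$ and at $R\cup B$, respectively.
  Each member of $\mathcal A\cup\mathcal B$ is open at $R$, and it does not
  contain $s$ because $A\cup B$ is an edge.
  For each $\mathcal Q\in\mathcal A\cap\mathcal B$, the set
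  $\mathcal Q\cup\{s\}$ is also open at $R$. All these sets are distinct, so
  \[
    \Phi(R)\ge|\mathcal A\cup\mathcal B|+|\mathcal A\cap\mathcal B|
    =|\mathcal A|+|\mathcal B|.\qedhere
  \]
\end{proof}

The halving applies to swaps only. We can pass from a split to a swap, but the
swap we obtain depends on $R$.

\begin{lemma}
  \label{lem:refine}
  If some split is open at $R$, then some swap is open at $R$.
\end{lemma}
\begin{proof}
  Let $(h,z)$ be open at $R$. Choose a minimal $X\subseteq h-z$ for which
  $(R\cup X)+z$ is dependent, and an edge $e\subseteq(R\cup X)+z$.
  As $R+z$ is independent, we can pick some $x\in X$.
  The set $R\cup X$ is independent because the split is open, and
  $(R\cup(X-x))+z$ is independent by minimality.
  Thus $e$ contains both $z$ and $x$. These two independent sets contain
  $R\cup(e-z)$ and $R\cup(e-x)$, respectively.
  Since $z\in S$, the pair $(e,\{x,z\})$ is a swap, and it is open at $R$.
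\end{proof}

\begin{define}[Split tree and depth]
  A \emph{split tree of height $d$} is a complete rooted binary tree with
  levels $0,\ldots,d$, in which each internal node is labelled by a split, and
  the arcs to its two children are labelled by the two sides of that split.
  For a node $t$, let $R_t$ be the union of the sides on the path from the root
  to $t$. The tree \emph{fits} a set $R$ if $R\cup R_t$ is independent for every
  node $t$. The \emph{depth} $\delta(R)$ is the largest height of a split tree
  that fits $R$, with $\delta(R)=-1$ when $R$ is dependent.
\end{define}

In a tree that fits $R$, neither side of the split at $t$ is contained in
$R_t$, for otherwise one child $t'$ of $t$ would have an edge inside $R_{t'}$.
So the sets $R_t$ grow strictly along each path, and $\delta(R)\le n$.
We have $\delta(R)\ge0$ exactly when $R$ is independent, and
$\delta(R')\le\delta(R)$ whenever $R\subseteq R'$.
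Looking at the root, we see that for $j\ge0$,
\begin{equation}\label{eq:rec}
  \delta(R)\ge j+1
  \iff
  \text{some split has sides $A,B$ with }
  \delta(R\cup A)\ge j\text{ and }\delta(R\cup B)\ge j.
\end{equation}

The next lemma is the main step. Many nodes of a large split tree must give
the same swap in Lemma~\ref{lem:refine}. This lets us halve $\Phi$ while
reducing the number of leaves only by a polynomial factor.

\begin{lemma}
  \label{lem:depth}
  We have $\delta(\emptyset)\le\mu\log(M+1)\log(nM+1)$.
\end{lemma}
\begin{proof}
  Let $d=\delta(\emptyset)$, and fix a split tree $T$ of height $d$ that fits
  $\emptyset$. For an independent set $C$, let $T_C$ consist of the nodes $t$
  for which $C\cup R_t$ is independent. This set contains the root and is
  closed under taking ancestors, so it is a rooted subtree.
  Let $\lambda(C)\ge1$ be the number of its leaves, meaning its nodes with no
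  child in $T_C$. We prove by induction on $\Phi(C)$ that
  \begin{equation}\label{eq:leaves}
    \lambda(C)\le(dM+1)^{\log\Phi(C)}.
  \end{equation}

  This holds if $\lambda(C)=1$, since $\Phi(C)\ge1$.
  Suppose $\lambda(C)\ge2$.
  Exactly $\lambda(C)-1$ nodes of $T_C$ have both children in $T_C$.
  The split at such a node $t$ is open at $C\cup R_t$, so by
  Lemma~\ref{lem:refine} some swap $s_t$ is open at $C\cup R_t$.
  There are $d$ possible levels for $t$ and $M$ possibilities for $s_t$.
  Hence there are a swap $s$ and a non-empty set $Y$ of such nodes, all on the
  same level, with
  \[
    |Y|\ge\frac{\lambda(C)-1}{dM}
    \qquad\text{and}\qquad s_t=s\ \text{ for all }t\in Y.
  \]
  By Lemma~\ref{lem:halving}, $s$ has a side $A$ for which $C'=C\cup A$
  satisfies $\Phi(C')\le\Phi(C)/2$.
  For each $t\in Y$ the set $C'\cup R_t$ is independent, because $s$ is open
  at $C\cup R_t$. So $C'$ is independent and $Y\subseteq T_{C'}$.
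  Distinct nodes on one level have disjoint sets of descendants, and therefore
  $\lambda(C')\ge|Y|$. The induction hypothesis for $C'$ now gives
  \[
    \lambda(C)\le dM\lambda(C')+1\le(dM+1)\lambda(C')
    \le(dM+1)^{1+\log\Phi(C')}\le(dM+1)^{\log\Phi(C)}.
  \]

  This proves~\eqref{eq:leaves}. As $\lambda(\emptyset)=2^d$, we obtain
  $d\le\log\Phi(\emptyset)\cdot\log(dM+1)$.
  The lemma follows from~\eqref{eq:phi} and $d\le n$.
\end{proof}

It remains to bound the number of traces in terms of the depth.
A \emph{piece} is a set $\{z\}$ with $z\in S$, or a set $h-z$ where $(h,z)$ is
a split. There are at most $\|H\|-1$ pieces.

\begin{lemma}
  \label{lem:decode}
  For every $F\in i(H)$ there is a union $R$ of at most $\delta(\emptyset)$
  pieces such that
  \[
    F\cap S=\{z\in S:\delta(R+z)=\delta(R)\}.
  \]
\end{lemma}
\begin{proof}
  Start with $R=\emptyset$. While some piece $A\subseteq F$ has
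  $\delta(R\cup A)<\delta(R)$, replace $R$ by $R\cup A$.
  The set $R$ stays inside $F$, so $\delta(R)\ge0$ throughout and there are at
  most $\delta(\emptyset)$ steps. At the end, $\delta(R\cup A)=\delta(R)$ for
  every piece $A\subseteq F$.

  If $z\in F\cap S$, then $\{z\}$ is such a piece, and so
  $\delta(R+z)=\delta(R)$.
  Now let $z\in S\setminus F$. As $F$ is maximal, there is an edge $h$ with
  $z\in h\subseteq F+z$. The piece $h-z$ lies in $F$, so
  $\delta(R\cup(h-z))=\delta(R)$.
  If we also had $\delta(R+z)=\delta(R)$, then~\eqref{eq:rec} applied to the
  split $(h,z)$ would give $\delta(R)\ge\delta(R)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Since $M\le\sum_h\binom{|h|}2\le n\sum_h|h|$, we have $M+1\le\|H\|^2$ and
  $nM+1\le\|H\|^3$. By Lemma~\ref{lem:depth},
  \[
    d=\delta(\emptyset)\le6\mu\log^2\|H\|.
  \]
  There are at most $\|H\|^d$ unions of at most $d$ pieces.
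  By Lemma~\ref{lem:decode}, $|tr_S(i(H))|\le\|H\|^d$.

  For the algorithm, note that the recursion~\eqref{eq:rec} has at most
  $2\|H\|$ branches at each step, so it decides whether $\delta(R)\ge j$ in
  time $\|H\|^{O(j+1)}$. Find $d$ by testing $\delta(\emptyset)\ge j$ for
  $j=1,2,\ldots$ until the test fails. Then, for each union $R$ of at most $d$
  pieces, output $\{z\in S:\delta(R+z)=\delta(R)\}$.
  No depth exceeds $d$, so the total time is $\|H\|^{O(d+1)}$.
\end{proof}

\section{A smaller exponent for hypergraphs of bounded rank}
\label{sec:rank}

Here we follow the plan of~\cite{Yol16,Yol18}, which extends Alekseev's
argument for graphs~\cite{Ale07}. In \S~\ref{sec:encode} each trace is encoded
by a sequence of swaps, and in \S~\ref{sec:extract} a matching minor is
extracted from the sequence at random. The sequences are a reformulation of
Yolov's quasimatchings. The saving has two sources: each vertex of a sequence
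is recorded only once, and the extraction takes into account how the edges
overlap.

\begin{define}[Admissible sequence]
  Let $(h_1,P_1),\ldots,(h_\ell,P_\ell)$ be swaps, and put
  $U_j=h_1\cup\cdots\cup h_j$, with $U_0=\emptyset$.
  A \emph{$j$-corner} is a set obtained from $U_j$ by removing one vertex of
  each of $P_1,\ldots,P_j$. The sequence is \emph{admissible} if
  \begin{enumerate}
  \item $P_j\cap U_{j-1}=\emptyset$ for all $j$,
  \item $P_i\not\subseteq h_j$ for all $i<j$, and
  \item every $\ell$-corner is independent.
  \end{enumerate}
  Its \emph{order} is $|U_\ell|$.
\end{define}

\subsection{Encoding traces by admissible sequences}
\label{sec:encode}

\begin{lemma}
  \label{lem:encode}
  Let $c$ be an integer such that every admissible sequence has order at most
  $c$. Then $|tr_S(i(H))|\le n^c$. Given $c$, a family of at most $n^c$ subsets
  of $S$ that contains $tr_S(i(H))$ can be computed in time
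  $n^{O(c)}\|H\|^{O(1)}$.
\end{lemma}
\begin{proof}
  Order the vertices as $v_1<\cdots<v_n$ with those of $S$ first, and let
  $V_t=\{v_1,\ldots,v_t\}$. Fix $F\in i(H)$.

  \emph{The sequence.}
  We build a sequence of swaps as $t$ decreases from $n$ to $0$.
  Let $j(t)$ be its length at time $t$, so that $j(n)=0$, and put
  \[
    G_t=(F\cap V_t)\setminus U_{j(t)},
    \qquad
    Z_t=(S\cap V_t)\setminus(F\cup U_{j(t)}).
  \]
  We maintain two properties:
  \begin{enumerate}
  \item[(a)] $G_t\cup K$ is independent for every $j(t)$-corner $K$;
  \item[(b)] for each $z\in Z_t$, the set $(G_t\cup K)+z$ is dependent for
    some $j(t)$-corner $K$.
  \end{enumerate}
  The only $0$-corner is $\emptyset$, so both hold for $t=n$.

  Suppose they hold for some $t\ge1$, and write $j=j(t)$ and $x=v_t$.
  We look for a vertex $z\in Z_t-x$ such that
  \begin{equation}\label{eq:free}
    ((G_t-x)\cup K)+z\ \text{ is independent for every $j$-corner }K.
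  \end{equation}
  If there is none, set $j(t-1)=j$. Then $G_{t-1}=G_t-x$ and $Z_{t-1}=Z_t-x$,
  so (a) and (b) persist.

  Otherwise fix such a $z$. By (b) there are a $j$-corner $K_0$ and an edge
  $h\subseteq(G_t\cup K_0)+z$. By (a) we have $z\in h$, and
  by~\eqref{eq:free} we have $x\in h\cap G_t$.
  Append the swap $(h,\{x,z\})$, and write $x_{j+1}=x$ and $z_{j+1}=z$.
  Conditions 1 and 2 of admissibility hold for the new swap, since
  $x,z\notin U_j$ and $h\cap U_j\subseteq K_0$.
  The set $N_{j+1}=h\setminus U_j$ is contained in $G_t+z$, and
  $G_{t-1}=G_t\setminus N_{j+1}$.
  The $(j+1)$-corners are the sets $K\cup(N_{j+1}-z)$ and $K\cup(N_{j+1}-x)$,
  where $K$ is a $j$-corner. Their unions with $G_{t-1}$ are
  \[
    G_t\cup K\qquad\text{and}\qquad((G_t-x)\cup K)+z.
  \]
  So (a) persists by~\eqref{eq:free}, and (b) persists because
  $Z_{t-1}\subseteq Z_t$.
  At time $0$, property (a) is condition 3, so the final sequence is
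  admissible. Let $\ell$ be its length.

  \emph{The word.}
  Write $N_j$ as a block that starts with $x_j,z_j$, and concatenate the blocks
  in the order $j=\ell,\ldots,1$. This gives a word with at most $c$ letters,
  all distinct. Each $x_j$ is the largest letter of its block, and
  $x_\ell<\cdots<x_1$. So, as in Foata's encoding of permutations, the blocks
  start exactly at the letters that exceed all earlier letters.
  The word thus determines all $x_j$, $z_j$ and $U_j$, all corners, and the
  numbers $j(t)=|\{j:x_j\notin V_t\}|$.

  \emph{Decoding.}
  For $t=1,\ldots,|S|$ we decide whether $v_t\in F$, using the word and
  $F\cap V_{t-1}$. If $v_t\in U_\ell$, then $v_t\in F$ exactly when $v_t$ is
  none of the $z_j$. Otherwise let $G=(F\cap V_{t-1})\setminus U_{j(t)}$.
  If $v_t\in F$, then $G_t=G+v_t$, and by (a) the set $(G\cup K)+v_t$ is
  independent for every $j(t)$-corner $K$.
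  If $v_t\notin F$, then $G_t=G$ and $v_t\in Z_t$, and by (b) this set is
  dependent for some $j(t)$-corner $K$. So the word determines $F\cap S$.

  \emph{Counting.}
  Every non-empty word has at least two letters. If only the empty word occurs,
  there is one trace. Otherwise pad each non-empty word to length $c$ by
  repeating its last letter, and replace the empty word by $c$ copies of $v_1$.
  This map is injective, so there are at most $n^c$ traces.
  To list them, run the decoding on all words of length $c$, discarding those
  that are not of the form described. Each step of a run inspects at most
  $2^c$ corners.
\end{proof}

\subsection{Extracting a matching minor}
\label{sec:extract}

\begin{lemma}
  \label{lem:extract}
  If $H$ has rank at most $r$, where $r\ge3$, then every admissible sequence
  has order at most $4(2^r-r-2)\mu$.
\end{lemma}
\begin{proof}
  Let $(h_1,P_1),\ldots,(h_\ell,P_\ell)$ be admissible. The pairs $P_j$ are
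  disjoint by condition 1. Put
  \[
    D_j=\{i<j:h_j\cap P_i\ne\emptyset\}\qquad\text{and}\qquad c_j=r-|D_j|.
  \]
  By conditions 1 and 2, the edge $h_j$ contains exactly one vertex of $P_i$
  for $i\in D_j$, and no vertex of $P_i$ for any other $i\ne j$.
  Hence $2\le|h_j\setminus U_{j-1}|\le c_j$, and $|U_\ell|\le\sum_jc_j$. Let
  \[
    \sigma=\sum_{a=3}^ra2^{-a}=\frac{2^r-r-2}{2^r}\ge\frac38.
  \]

  Choose an $\ell$-corner $K$ uniformly at random. Independently of $K$ and of
  each other, mark the indices $j$ with probabilities
  $c_j2^{-c_j}/(2\sigma)$, which are at most $2/3$.
  Let $E_j$ be the event that $j$ is marked and $h_j\setminus P_j\subseteq K$.
  The second requirement prescribes the choice made by $K$ in exactly the pairs
  $P_i$ with $i\in D_j$. Therefore
  \[
    \Pr(E_j)=\frac{c_j2^{-c_j}}{2\sigma}\,2^{-|D_j|}=\frac{c_j2^{-r}}{2\sigma}.
  \]

  Let $i$ be the $p$-th smallest element of $D_j$, and let $q=|D_i\cap D_j|$.
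  All elements of $D_i$ are smaller than $i$, so $q\le p-1$. Also
  $c_i\le r-q$. The event $E_j$ is independent of the mark of $i$ and of the
  choices in the pairs indexed by $D_i\setminus D_j$. As $a2^{-a}$ is
  non-increasing on the positive integers,
  \[
    \Pr(E_i\mid E_j)
    \le\frac{c_i2^{-c_i}}{2\sigma}\,2^{-(|D_i|-q)}
    \le\frac{(r-q)2^{-(r-q)}}{2\sigma}
    \le\frac{(r-p+1)2^{-(r-p+1)}}{2\sigma}.
  \]
  Here $1\le p\le|D_j|\le r-2$, so summing over $p$ gives
  $\sum_{i\in D_j}\Pr(E_i\mid E_j)\le1/2$.

  Let $J$ be the set of those $j$ for which $E_j$ occurs and no $E_i$ with
  $i\in D_j$ occurs. Then
  \[
    \mathbb E|J|\ge\sum_j\frac{c_j2^{-r}}{4\sigma}
    \ge\frac{|U_\ell|}{4(2^r-r-2)}.
  \]
  We finish by showing that $|J|\le\mu$ for every outcome.
  For distinct $i,j\in J$ we have $i\notin D_j$, and so
  $h_j\cap P_i=\emptyset$. Choose any $y_j\in P_j$ for $j\in J$.
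  Let $K'$ be the $\ell$-corner that omits these vertices and agrees with $K$
  on the remaining pairs. Then $h_j-y_j\subseteq K'$ for every $j\in J$, and
  $K'$ is independent by condition 3. So the set of swaps indexed by $J$ is
  open at $\emptyset$, and Lemma~\ref{lem:matching} applies.
\end{proof}

Theorem~\ref{thm:rank} follows from Lemmas~\ref{lem:encode}
and~\ref{lem:extract} with $c=4(2^r-r-2)k$, where we take $k=\mu$ for the
bound on the trace.

\section{Open problems and further work}
\label{sec:open}

The polynomial form of Yolov's conjectures remains open. With the size measured
as in \S~\ref{sec:compare}, the more general of the two is the following.

\begin{conj}[Yolov~\cite{Yol18}]
  For some function $f$, all clutters $H$ and sets $S\subseteq V(H)$ satisfy
  \[
    |tr_S(b(H))|\le\|H\|^{f(\mu_H(S))}.
  \]
\end{conj}

For fixed $\mu_H(S)$, the conjecture would make the exponent of $n$ linear in
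the rank. This would be best possible. The complete $r$-uniform hypergraph has
$\binom n{r-1}$ maximal independent sets, and it has no matching minor with two
edges, as its minors are again complete and uniform. We do not even know
whether the factor $2^r$ in Theorem~\ref{thm:rank} can be replaced by a
polynomial in $r$, although Theorem~\ref{thm:main} achieves this at the cost of
a factor $\log^2n$.

Finally, our algorithms take a decomposition as part of the input.
Yolov asked whether $\mu\text{-}tw$ can be approximated for hypergraphs.
By Theorem~\ref{thm:main}, a polylogarithmic approximation computable in
quasi-polynomial time would already give quasi-polynomial algorithms that need
no decomposition to be supplied.

\begin{thebibliography}{LMM{\etalchar{+}}26}
\bibitem[AHHM22]{AHHM22}
N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran.
A theory of PAC learnability of partial concept classes.
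In \emph{Proceedings of FOCS 2021}, pages 658--671, 2022.

\bibitem[Ale07]{Ale07}
V.~E. Alekseev.
An upper bound for the number of maximal independent sets in a graph.
\emph{Discrete Mathematics and Applications}, 17:355--359, 2007.

\bibitem[BFK26]{BFK26}
H.~L. Bodlaender, F.~V. Fomin and T.~Korhonen.
Finding sparse induced subgraphs on graphs of bounded induced matching
treewidth. In \emph{Proceedings of SODA 2026}.

\bibitem[BY89]{BY89}
E.~Balas and C.~S. Yu.
On graphs with polynomially solvable maximum-weight clique problem.
\emph{Networks}, 19:247--253, 1989.

\bibitem[DFG$^+$24]{DFGKM24}
C.~Dallard, F.~V. Fomin, P.~A. Golovach, T.~Korhonen and M.~Milani\v{c}.
Computing tree decompositions with small independence number.
In \emph{Proceedings of ICALP 2024}.

\bibitem[Far89]{Far89}
M.~Farber.
On diameters and radii of bridged graphs.
\emph{Discrete Mathematics}, 73:249--260, 1989.

\bibitem[FHT93]{FHT93}
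M.~Farber, M.~Hujter and Zs.~Tuza.
An upper bound on the number of cliques in a graph.
\emph{Networks}, 23:207--210, 1993.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold
algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem[LMM$^+$26]{LMMORS26}
P.~T. Lima, M.~Milani\v{c}, P.~Mur\v{s}i\v{c}, K.~Okrasa, P.~Rz\k{a}\.zewski
and K.~\v{S}torgel.
Tree decompositions meet induced matchings: beyond Max Weight Independent Set.
\emph{Journal of Computer and System Sciences}, 161:103819, 2026.

\bibitem[NR26]{NR26}
A.~Nikabadi and P.~Rz\k{a}\.zewski.
Induced packing treewidth. arXiv:2607.07595, 2026.

\bibitem[Paj85]{Paj85}
A.~Pajor.
\emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, Paris, 1985.

\bibitem[Yol16]{Yol16}
N.~Yolov.
Blocker size via matching minors. arXiv:1606.06263, 2016.

\bibitem[Yol18]{Yol18}
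N.~Yolov.
Minor-matching hypertree width.
In \emph{Proceedings of SODA 2018}. arXiv:1704.02939.
\end{thebibliography}

\end{document}
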